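\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Note}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\addtocounter{section}{-1}
\newcommand{\alg}{\mathop{\mathrm{alg}}\nolimits}
\def\pr{\noindent{\it Proof. }}
\def\ep{\hfill\rule{7pt}{7pt}\medskip}

\begin{document}

\centerline{\Large\bf An elementary solution of the Kurosh problem}
\vspace*{0.4cm}
\centerline{\Large\bf for Bernstein algebras}
\vspace*{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
{\small
Piontkovski and Zitan proved that a finitely generated Bernstein algebra which
is algebraic of degree at most $2$ is finite-dimensional, and that this fails in
every degree $d\ge 3$, already for train algebras. We give a short proof of both
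assertions, starting from the definitions. The first follows from the Jacobi
identity by choosing a nonzero product with as many factors as possible. The
second is read off from one multiplication table, which gives the degree $d$,
the rank $d+1$ and any prescribed number $n\ge 2$ of generators.}

\bigskip
\noindent{\it AMS Classification}: 17D92

\noindent{\it Keywords}: Algebraic element; Bernstein algebra; Finitely
generated algebra; Jacobi identity; Kurosh problem; Train algebra.

\section{Introduction}

Squaring in a commutative algebra is a quadratic operator, and in population
genetics such an operator describes the passage from one generation to the next.
Bernstein asked which of these operators bring every population to equilibrium
in one step. In algebraic terms this is the study of the identity
$(x^2)^2=\omega(x)^2x^2$, where $\omega$ is a nonzero homomorphism to the ground
field. Commutative algebras with this identity are called Bernstein algebras; see
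Lyubich's book \cite{Ly}.

Finiteness questions for these algebras have a considerable history. Peresi
\cite{Pe} and Krapivin \cite{Kra} proved that $\ker(\omega)$ is nilpotent when
the algebra $A$ is finitely generated and $A^2=A$. Suazo obtained
finite-dimensionality for such algebras and for finitely generated Bernstein
Jordan algebras (see the accounts in \cite{PZ,Zi}). The Jordan case also follows
from the local nilpotency of commutative algebras with $x^3=0$, which goes back
to Zhevlakov \cite{Zh}; see \cite[Section 1]{Zu} for later work. Chain conditions
were studied in \cite{BZ,Zi}.

\medskip
{\it The Kurosh problem.} Must a finitely generated Bernstein algebra be
finite-dimensional if its singly generated subalgebras have bounded dimensions?
Piontkovski and Zitan \cite[Theorems 0.4 and 7.1]{PZ} gave the complete answer,
which we prove anew in this note.

\begin{Theorem}[Theorem~\ref{th:Kurosh}]
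The answer is positive for Bernstein algebras that are algebraic of degree at
most $2$, and so for Bernstein train algebras of rank at most $3$. For any
$d\ge 3$ and $n\ge 2$, it is negative for some $n$-generated Bernstein algebra
which is algebraic of degree $d$ and train of rank $d+1$.
\end{Theorem}

In \cite{PZ}, the positive part is reduced to the Jordan case through a
description of singly generated subalgebras, and then rests on the finiteness
theorems quoted above. For the negative part, an associative algebra is shown to
be infinite-dimensional by means of a Gr\"obner basis, a Bernstein algebra is
attached to it, and a general characterization of train algebras is applied. The
case of rank $4$ is worked out with a set of five generators, and the general
case is indicated in a remark.

The proof below uses no result from the literature. The finiteness theorems are
replaced by one extremal argument (Proposition~\ref{pr:finite}). The associative
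algebra is replaced by a table of four products (Example~\ref{ex:main}), from
which the degree, the rank and the least number of generators are computed
directly.

Several ingredients are not new. The facts in Section~\ref{sec:low} are known
\cite{Ly,PZ,Wa}, and we only supply a short derivation. Anticommuting
multiplication operators are a standard tool in this subject, used for instance
in \cite[Proposition 7.4]{PZ}. The general shape of the counter-example comes
from \cite[Theorem 7.10]{PZ} and \cite{BZ}, and its table is adapted from a
classical space of nilpotent matrices (see Remark~\ref{rem:origin}).

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:low} we
derive the identities that hold in degree at most $2$, and in
Section~\ref{sec:Kurosh} we prove the theorem.

\section{Preliminaries}\label{sec:prelim}

All algebras are commutative, not necessarily associative, over an infinite field
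$K$ of characteristic different from $2$. (Characteristic $3$, excluded in
\cite{PZ}, is allowed.) We write $L_x$ for multiplication by $x$ and
$x^k=L_x^{k-1}(x)$ for the principal powers of $x$. The linear span of a set $S$
is denoted by $\langle S\rangle$.

A {\it Bernstein algebra} is an algebra $A$ with a nonzero homomorphism
$\omega:A\to K$ such that
\[
(x^2)^2=\omega(x)^2x^2\qquad\mbox{for all }x\in A.
\]
Its {\it barideal} is $N=\ker(\omega)$. If $\omega(x)=1$, then $x^2$ is an
idempotent of weight $1$.

The {\it degree} of $x\in A$ is the dimension of the subalgebra $\alg(x)$
generated by $x$. We call $A$ {\it algebraic of (bounded) degree $d$} if $d$ is
the maximum of these dimensions. We call $A$ a {\it train algebra} if it
satisfies an identity
\begin{equation}\label{eq:train}
x^s+\gamma_1\omega(x)x^{s-1}+\dots+\gamma_{s-1}\omega(x)^{s-1}x=0
\end{equation}
with $\gamma_i\in K$ and $s\ge 2$. The least possible $s$ is the {\it rank} of
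$A$. In a Bernstein train algebra of rank at most $3$, the space
$\langle x,x^2\rangle$ contains $x^3$ and $(x^2)^2$, so it is a subalgebra. Such
an algebra is therefore algebraic of degree at most $2$.

\section{Bernstein algebras of low degree}\label{sec:low}

The next lemma collects all that we need from the hypothesis on the degree.

\begin{Lemma}\label{lem:low}
Let $A$ be a Bernstein algebra which is algebraic of degree at most $2$, and let
$e$ be an idempotent of weight $1$. Put $U=\{u\in N\mid eu=\frac12u\}$ and
$V=\{v\in N\mid ev=0\}$. Then
\begin{equation}\label{eq:Peirce}
N=U\oplus V,\qquad U^2\subseteq V,\qquad UV\subseteq U,\qquad V^2=0,
\end{equation}
and $N$ satisfies the Jacobi identity
\begin{equation}\label{eq:Jacobi}
(xy)z+(yz)x+(zx)y=0.
\end{equation}
\end{Lemma}

\pr
Let $\omega(x)=1$, and write $x=f+z$ with $f=x^2$. The subalgebra
$\alg(x)\cap N$ contains $z$ and has dimension at most $1$, so $z^2=\lambda z$
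for some $\lambda\in K$. Since $0=(z^2)^2=\lambda^3z$, we have $z^2=0$. Now
$f=(f+z)^2=f+2fz$ gives $fz=0$, whence $x^3=f(f+z)=x^2$.

By homogeneity, $x^3=\omega(x)x^2$ whenever $\omega(x)\ne0$. This extends to
$y\in N$: for $x=te+y$ it is a polynomial equation in $t$ which holds for all
$t\ne0$, hence also for $t=0$. Linearizing and dividing by $2$, we obtain
\[
(xy)z+(yz)x+(zx)y=\omega(x)yz+\omega(y)zx+\omega(z)xy
\qquad(x,y,z\in A).
\]
On $N$ this is (\ref{eq:Jacobi}). For $x=y=e$ and $z\in N$ it reads $2e(ez)=ez$,
so $N=U\oplus V$. Finally, take $x=e$ and $y,z\in N$ with $ey=\lambda y$,
$ez=\mu z$. Then $e(yz)=(1-\lambda-\mu)yz$. Since $1$ is not an eigenvalue of
$L_e$ on $N$, the remaining relations in (\ref{eq:Peirce}) follow.
\ep

\section{The Kurosh problem}\label{sec:Kurosh}

We can now state the theorem of Piontkovski and Zitan in detail.

\begin{Theorem}\label{th:Kurosh}
{\rm (a)} If a finitely generated Bernstein algebra is algebraic of degree at
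most $2$, then it is finite-dimensional.

{\rm (b)} Given $d\ge3$ and $n\ge2$, there is an infinite-dimensional Bernstein
algebra which is algebraic of degree $d$ and is generated by $n$ elements, but
not by fewer.

{\rm (c)} The algebra in {\rm (b)} can be taken to be a train algebra of rank
$d+1$.
\end{Theorem}

\pr
(a) Write $A=Ke\oplus U\oplus V$ as in Lemma~\ref{lem:low}. Let $X$ consist of
the components in $U$ and in $V$ of a finite set of generators of $A$. By
(\ref{eq:Peirce}), every product of elements of $X$ lies in $U$ or in $V$, so
$\alg(X)$ is stable under $L_e$. Thus $Ke+\alg(X)$ is a subalgebra containing the
generators, and $N=\alg(X)$. By Proposition~\ref{pr:finite} below, $N$ is
finite-dimensional.

Parts (b) and (c) are contained in Proposition~\ref{pr:example}.
\ep

It remains to prove the two propositions, and we begin with the positive one.

\begin{Proposition}\label{pr:finite}
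Let $N$ be a commutative algebra satisfying {\rm (\ref{eq:Peirce})} and
{\rm (\ref{eq:Jacobi})}, generated by a finite set $X\subseteq U\cup V$. Then $N$
is finite-dimensional and nilpotent.
\end{Proposition}

\pr
Let $m=|X|$. A {\it monomial} is a bracketed word in $X$, and its {\it length} is
its number of letters. We use the same symbol for a monomial and for its value in
$N$. Every monomial lies in $U$ or in $V$. By (\ref{eq:Peirce}), a nonzero
monomial of length at least $2$ in $U$ is a product $vu$ of monomials $v\in V$
and $u\in U$.

\medskip
{\it First step: a monomial in $U$ of length $\ell\ge m+3$ is a linear
combination of monomials $v(v'u)$ of length $\ell$, with $v,v'\in V$ and
$u\in U$.}

Let $P_\ell$ be the span of the monomials $fg$ of length $\ell$ in which both $f$
and $g$ have length at least $2$. For $x\in X$, the Jacobi identity gives
$x(fg)=-(xf)g-f(xg)$, so $xP_\ell\subseteq P_{\ell+1}$. By induction on $\ell$, a
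monomial of length $\ell$ either lies in $P_\ell$ or equals
\[
w=x_1(x_2(\cdots(x_{\ell-1}x_\ell)\cdots)),\qquad x_i\in X.
\]
The identity $x(yg)+y(xg)=-(xy)g$, applied to monomials $g$ of length at least
$2$, shows that $w$ is skew-symmetric in $x_1,\dots,x_{\ell-2}$ modulo $P_\ell$.
If $\ell\ge m+3$, two of these letters coincide, so $w\in P_\ell$ as well.

Hence a monomial in $U$ of length $\ell\ge m+3$ is a combination of nonzero
products $fg$ as above. After projecting onto $U$, we may assume that they all
lie in $U$. Then one factor, say $f$, lies in $V$. The other lies in $U$ and has
length at least $2$, so $g=v'u$, as required.

\medskip
{\it Second step: the nonzero monomials have bounded length.}

Suppose that $U$ contains a nonzero monomial of length $\ell\ge2$. Among the
nonzero monomials of length $\ell$ of the form
\[
w=v_1(v_2(\cdots(v_ku)\cdots)),
\]
where $k\ge1$ and $v_i\in V$, $u\in U$ are monomials, choose one with $k$ as
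large as possible. Since $V^2=0$, the Jacobi identity shows that the operators
$L_v$ $(v\in V)$ anticommute. So $w$ is an alternating multilinear function of
$v_1,\dots,v_k$. In particular, these elements are linearly independent, and any
of them can be moved next to $u$ at the cost of a sign.

If some $v_iu$ had length at least $m+3$, the first step would express $w$ as a
combination of monomials of the same form and length, with $k+1$ in place of $k$.
One of them would be nonzero, against the choice of $k$. So each $v_iu$ has
length at most $m+2$, and therefore $\ell\le(m+2)k$. Moreover, the $v_i$ are
independent elements of the span of the finitely many monomials of length at most
$m+1$. If $D$ is the dimension of this span, then $k\le D$ and $\ell\le(m+2)D$.

A nonzero monomial in $V$ of length at least $2$ is a product of two nonzero
monomials in $U$. Consequently all monomials of length greater than $2(m+2)D$
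vanish, which proves both assertions.
\ep

We pass to the counter-example.

\begin{Example}\label{ex:main}
{\rm Fix $d\ge3$ and $n\ge2$. Let $V$ have basis $v_1,\dots,v_n$, and let $U$
have the infinite basis
\[
p_i\ \ (i\ge 2-d),\qquad q_i,\ r_i\ \ (i\ge0).
\]
Define a commutative product on $A=Ke\oplus U\oplus V$ by $e^2=e$,
$eu=\frac12u$ for $u\in U$, $eV=U^2=V^2=0$ and, for
$v=\lambda_1v_1+\dots+\lambda_nv_n$,
\[
\begin{array}{ll}
vp_i=\lambda_1p_{i+1}&(i<0),\\[4pt]
vp_i=\lambda_1q_i+\lambda_2r_i,\quad vq_i=\lambda_2p_{i+1},\quad
vr_i=-\lambda_1p_{i+1}\qquad&(i\ge0).
\end{array}
\]
The map $\omega(\alpha e+u+v)=\alpha$ is a homomorphism onto $K$.}
\end{Example}

\begin{Proposition}\label{pr:example}
The infinite-dimensional algebra $A$ of Example~{\rm\ref{ex:main}} is a Bernstein
algebra, algebraic of degree $d$ and train of rank $d+1$. The least number of its
generators is $n$.
\end{Proposition}

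\pr
For $v\in V$ and $i\ge0$ we have
$L_v^2(p_i)=(\lambda_1\lambda_2-\lambda_2\lambda_1)p_{i+1}=0$. Every basis vector
of $U$ is carried into $\langle p_0,p_1,\dots\rangle$ by at most $d-2$
applications of $L_v$. Hence $L_v^d(U)=0$.

\medskip
{\it The identities.} Let $x=\alpha e+u+v$. Then $x^2=\alpha^2e+w$ with
$w=\alpha u+2vu\in U$. It follows that
$(x^2)^2=\alpha^4e+\alpha^2w=\alpha^2x^2$, so $A$ is a Bernstein algebra. Also,
\begin{equation}\label{eq:cube}
x^3-\alpha x^2=\tfrac12\alpha^2u-\tfrac12\alpha w+vw=2L_v^2(u).
\end{equation}
On $U$, the operator $L_x-\frac12\alpha$ coincides with $L_v$. Therefore
\[
\left(L_x-\tfrac12\omega(x)\right)^{d-2}\left(x^3-\omega(x)x^2\right)
=2L_v^d(u)=0,
\]
which is an identity (\ref{eq:train}) with $s=d+1$.

\medskip
{\it The degree and the rank.} The space
$W=\langle L_v^2(u),\dots,L_v^{d-1}(u)\rangle\subseteq U$ is stable under $L_v$,
hence under multiplication by $x$ and by $x^2$, and $W^2=0$. By (\ref{eq:cube})
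and the Bernstein identity, $\langle x,x^2\rangle+W$ is a subalgebra. Thus
$\dim\alg(x)\le d$. On the other hand, for $y=p_{2-d}+v_1\in N$ the powers
$y,y^2,\dots,y^d$ are
\[
y,\quad 2p_{3-d},\ \dots,\ 2p_0,\quad 2q_0,
\]
and they are linearly independent. So the degree is exactly $d$. An identity
(\ref{eq:train}) with $s\le d$ would force $y^s=0$, so the rank is exactly $d+1$.

\medskip
{\it The generators.} Consider the $n$ elements
\[
a=e+v_1,\qquad b=p_{2-d}+v_2,\qquad v_j\quad(3\le j\le n).
\]
The subalgebra they generate contains $e=a^2$ and $p_{2-d}=2eb$, and so $v_1$ and
$v_2$. Repeated multiplication by $v_1$ gives $p_{3-d},\dots,p_0$. The products
$v_1p_i=q_i$, $v_2p_i=r_i$, $v_2q_i=p_{i+1}$ $(i\ge0)$ then give the rest of the
basis. Fewer elements cannot generate $A$, because $A/(Ke\oplus U)$ is an
$n$-dimensional algebra with zero multiplication.
\ep

\begin{Note}\label{rem:origin}
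{\rm If the index $i\ge0$ is dropped, the second line of the table becomes the
action on $\langle p,q,r\rangle$ of the matrices
\[
\begin{pmatrix}0&\lambda_2&-\lambda_1\\ \lambda_1&0&0\\ \lambda_2&0&0\end{pmatrix}.
\]
This is the familiar space of nilpotent matrices that cannot be simultaneously
triangularized (cf.\ \cite{MOR}), and the same products occur in Suttles'
non-nilpotent commutative nilalgebra \cite{Sut}. Raising the index at each return
to $p$ makes the space infinite-dimensional and keeps the relation $L_v^3=0$. The
vectors $p_i$ with $i<0$ serve to adjust the nilpotency index to $d$.}
\end{Note}

\end{document}
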